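\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\wt}{\widetilde}

\title{One-Loop Divergences and Duality Anomaly of the Dual Non-Linear
Sigma Model in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an exact relation, at finite proper-time cut-off, between the
one-loop effective actions of a non-linear sigma model and its
antisymmetric tensor dual, with both scalars and tensors quantised. For
any number of commuting isometries it gives in closed form all off-shell
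one-loop divergences of the dual model, and the finite difference between
the two models. For non-Abelian isometries, local counterterms can restore
the duality on curved spacetime if and only if the group is unimodular. We
apply the results to $SU(2)$.
\end{abstract}

\section{Introduction}

Work on axion wormholes \cite{Wormholes} has renewed interest in the
duality between a scalar and an antisymmetric tensor in four dimensions.
For free fields its quantum status is well understood. The divergences of
the two descriptions differ by the Euler number \cite{DvN}, and the ratio
of their partition functions is known exactly \cite{DMW}.

A natural interacting example is the non-linear sigma model, the low energy
theory of Goldstone bosons. Buscher's procedure \cite{Buscher} trades each
isometry direction of its target for a tensor field. Mohammedi, Moss and
Simmons \cite{MMS} carried this out for one isometry and matched the
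one-loop charged pion amplitudes for $SU(2)$. Simmons \cite{Simmons} then
computed the quadratic divergences of the general dual model with one
tensor field in flat space. He left open the logarithmic divergences and a
detailed comparison with the original model.

Two kinds of general result bear on this comparison. Formal path integral
arguments give on-shell equivalence \cite{FT,RT}, also for the non-Abelian
dual of Freedman and Townsend \cite{FreedT,BK}, but they do not determine
the terms left by a regulator. Regulated comparisons are known when the
remaining scalars are held fixed as a background \cite{ST,VZ}. The closest
to ours is that of Gilkey, Kirsten, Vassilevich and Zelnikov \cite{GKVZ},
who found that for a background dilaton the effective actions differ by the
dilaton times the Euler density. The matrix version follows from the
Bismut--Zhang formula for analytic torsion \cite{BZ}. Once the scalars
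fluctuate they mix with the tensors, and the operators are no longer the
Laplacians of the complex on which these arguments rest.

In this paper we show that the mixing changes the difference of the heat
traces by a total derivative in proper time. This gives the difference of
the effective actions exactly. From it we obtain all the one-loop
divergences of the dual model, together with a quadratic and a finite
contribution to the duality anomaly which are absent for background
scalars. The same identity covers non-Abelian isometries.

We start by setting up the two models.

\section{The Dual Description with Several Tensor Fields}

Let spacetime $X$ be a closed, connected, oriented Riemannian
four-manifold, and let $\int$ include its volume element. We split the
target coordinates into $\phi^i$, $i=1,\dots,N$, and isometry directions
$\theta^a$, $a=1,\dots,n$, and write
\be
S=\int\Big[\tfrac12G_{ij}\,\partial\phi^i\!\cdot\partial\phi^j+U
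+\tfrac12K_{ab}\,v^a\!\cdot v^b\Big],\qquad
v^a_\mu=\partial_\mu\theta^a+\cA^a_i\partial_\mu\phi^i+\eta^a_\mu .
\label{S}
\ee
The positive matrices $G$ and $K$, the connection $\cA$ and the potential
$U$ depend on $\phi$, and $\eta$ is an external source. The first order form
of (\ref{S}) is
\be
S_1=\int\Big[\tfrac12G_{ij}\,\partial\phi^i\!\cdot\partial\phi^j+U
-\tfrac12K^{ab}j_a\!\cdot j_b+j_a\!\cdot v^a\Big],
\label{S1}
\ee
where $K^{ab}$ is the inverse of $K_{ab}$ and $j$ fluctuates in the
imaginary direction. Eliminating $j$ gives (\ref{S}). Eliminating $\theta$
makes $j$ conserved, so that locally $j_a=i*dB_a$ for two-forms $B_a$, and
leaves the dual model
\be
\wt S=\int\Big[\tfrac12G_{ij}\,\partial\phi^i\!\cdot\partial\phi^j+U
-\tfrac12K^{ab}j_a\!\cdot j_b
+j_a\!\cdot(\cA^a_i\partial\phi^i+\eta^a)\Big].
\label{Dual}
\ee
The case in \cite{Simmons} is $n=1$, $U=\eta=0$. The couplings called $G$
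and $G_i$ in the one-loop formulae there are our $K^{-1}$ and $\cA_i$.

We allow any real background $\phi$ and any real conserved $j$, and pair it
with the sigma model background having the same $\phi$ and $v=K^{-1}j$.
Conservation of $j$ is the $\theta$ equation. The $B$ equation says that the
two backgrounds can locally be given the same source. We impose neither it
nor the $\phi$ equation.

\section{An Exact Relation Between the One-Loop Effective Actions}

To expand (\ref{S1}) covariantly, move $\phi$ along the geodesic of $G$
with tangent $\xi$, and move $\theta$ and $j$ linearly with velocities
$\dot\theta$ and $\kappa$. With
$F^a_{ij}=\partial_i\cA^a_j-\partial_j\cA^a_i$ and
$\vartheta=\dot\theta+\cA_i\xi^i$ we have
\begin{align*}
\dot v_\mu&=\partial_\mu\vartheta+F_{ij}\xi^i\partial_\mu\phi^j,\\
\ddot v_\mu&=\partial_\mu(\cdots)
+\nabla_kF_{ij}\,\xi^k\xi^i\partial_\mu\phi^j+F_{ij}\xi^i\nabla_\mu\xi^j .
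\end{align*}
The gradient in $\ddot v$ drops out because $j$ is conserved. We absorb the
last term by adding $-\frac12j_{a\mu}F^{a\,i}{}_j$ to the connection on
$\xi$, and from now on $\nabla_\mu$ includes this addition. The second
variation becomes
\be
\ddot S_1=\langle\xi,L\xi\rangle+\int\Big[-K^{ab}\kappa_a\!\cdot\kappa_b
+2\kappa_a\!\cdot(d\vartheta+W\xi)^a\Big],\qquad
L=-\nabla^\mu\nabla_\mu-E_L,
\label{Hess}
\ee
where
\begin{align}
W^a_{\mu i}&=F^a_{ij}\partial_\mu\phi^j-\partial_iK^{ab}j_{b\mu},
\label{W}\\
(E_L)_{ij}&=R_{ikjl}\,\partial\phi^k\!\cdot\partial\phi^l-\nabla_i\nabla_jU
-\nabla_{(i}F^a_{j)k}\,j_a\!\cdot\partial\phi^k\nonumber\\
&\quad+\Big(\tfrac12\nabla_i\nabla_jK^{ab}
+\tfrac14F^a_{ik}F^b_j{}^k\Big)j_a\!\cdot j_b .
\label{EL}
\end{align}

We regard $W$ as a map from $\xi$ to $\mathbb R^n$-valued one-forms. Inner
products and adjoints are taken with $G$ for $\xi$ and with $K$ for forms.
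Put $w=W^\dagger W$, let $\delta$ be the adjoint of $d$, and let $\Delta_p$
be $d\delta+\delta d$ on $p$-forms.

Eliminating $\kappa$ from (\ref{Hess}) gives
$\langle\xi,L\xi\rangle+\|d\vartheta+W\xi\|^2$. In the dual model we have
instead $\kappa=iK\delta\beta$, where $\beta=-K^{-1}*\dot B$, and we add the
Feynman gauge term $\|d\beta\|^2$. The operators on $(\xi,\vartheta)$ and
$(\xi,\beta)$ are therefore
\be
D=\begin{pmatrix}L+w&W^\dagger d\\ \delta W&\Delta_0\end{pmatrix},\qquad
\wt D=\begin{pmatrix}L&iW^\dagger\delta\\ i\,dW&\Delta_2\end{pmatrix}.
\label{ops}
\ee
Here $dW$ and $\delta W$ are products of operators. Each tensor field needs
two anticommuting vector ghosts and three commuting scalar ghosts
\cite{Ghosts,GKVZ}, which $K^{-1}*$ turns into three-forms and four-forms.
With $T_p=\Tr e^{-t\Delta_p}$, the total heat traces are
\[
T=\Tr e^{-tD},\qquad \wt T=\Tr e^{-t\wt D}-2T_3+3T_4 .
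\]

Harmonic forms are annihilated by these operators and their adjoints, so
they split off. A prime will mean that they are omitted. At cut-off
$\Lambda$ the one-loop effective actions are
\begin{align}
\Gamma&=-\frac12\int_{1/\Lambda^2}^\infty\frac{dt}{t}\,T'
-\frac12\ln\cN_0,\nonumber\\
\wt\Gamma&=-\frac12\int_{1/\Lambda^2}^\infty\frac{dt}{t}\,\wt T'
+\frac12\ln\frac{\cN_2\cN_4}{\cN_3}.
\label{Gam}
\end{align}
The last terms are the usual zero mode Jacobians. In them $\cN_p$ is the
Gram determinant of the harmonic representatives of a fixed cohomology
basis, normalised to one at $K=1$. By Poincar\'e duality the Gram
determinants for $B$ and its two generations of ghosts are $\cN_2^{-1}$,
$\cN_3^{-1}$ and $\cN_4^{-1}$.

To compare $D$ with $\wt D$ we let both act on $(\xi,\vartheta,\beta)$ and
interpolate between them:
\be
\cD_s=\begin{pmatrix}
L+sw&sW^\dagger d&(s-1)W^\dagger\delta\\
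\delta W&\Delta_0&0\\
dW&0&\Delta_2\end{pmatrix},\qquad 0\le s\le1 .
\label{Ds}
\ee
At $s=1$ this is block triangular with diagonal blocks $D$ and $\Delta_2$.
At $s=0$, after rescaling $\beta$ by $i$, it is block triangular with
diagonal blocks $\wt D$ and $\Delta_0$.

Let $\Pi_s(t)$ be the $\xi\xi$ block of $e^{-t\cD_s}$, and define
\be
Y_s(t)=\int_0^tdt'\,e^{-(t-t')\Delta_1}\,W\,\Pi_s(t').
\ee
Since $d$ and $\delta$ commute with $\Delta$, the last two rows of the heat
equation show that the first column of $e^{-t\cD_s}$ is
$(\Pi_s,-\delta Y_s,-dY_s)$. The only non-zero row of $\partial_s\cD_s$ is
the first, which equals $W^\dagger(W,d,\delta)$. Hence
\[
\partial_s\Tr e^{-t\cD_s}
=-t\Tr W^\dagger\big(W\Pi_s-\Delta_1Y_s\big)
=-t\,\partial_t\Tr W^\dagger Y_s .
\]
Integrating over $s$ and including the ghosts, we find
\be
\wt T-T=t\,\partial_t\Phi+\sum_{p=0}^4(-1)^p(p-1)T_p,\qquad
\Phi(t)=\int_0^1ds\,\Tr W^\dagger Y_s(t).
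\label{mix}
\ee

The remaining sum contains no mixing and yields to the argument of Ray and
Singer \cite{RS}, as in \cite{ST,GKVZ}. Join $1$ to $K$ by positive matrices
$K_s$ and put $\alpha=K_s^{-1}\partial_sK_s$, so that
$\partial_s\delta=[\delta,\alpha]$. Let $\Str$ be the trace over all forms
with sign $(-1)^p$. Moving $d$ round the trace gives
\[
\partial_s\Str\big[(p-1)e^{-t\Delta}\big]
=-t\Str\big(d\,[\delta,\alpha]\,e^{-t\Delta}\big)
=t\,\partial_t\Str\big(\alpha e^{-t\Delta}\big).
\]
At $K=1$ we have $T_p=T_{4-p}$, and the sum equals
$\Str e^{-t\Delta}=n\chi$, where $\chi$ is the Euler number of $X$. Thus for
every $t>0$
\be
\wt T-T=n\chi+t\,\partial_t(\Phi+\Psi),\qquad
\Psi(t)=\int_0^1ds\,\Str\big(\alpha e^{-t\Delta}\big).
\label{heat}
\ee

To integrate over $t$ we need the behaviour at infinity. For this step, and
hence for statements about finite parts, we assume $b_1(X)=0$. The omitted
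harmonic forms contribute $n(b_2+2)=n\chi$ to $\wt T-T$ and so remove the
constant in (\ref{heat}). As $K_s$ varies, a harmonic representative changes
by an exact form, which is orthogonal to all harmonic forms. Therefore
$\partial_s\ln\cN_p$ is the trace of $\alpha$ over harmonic $p$-forms, and
$\Psi(\infty)=\ln(\cN_0\cN_2\cN_4)$. This cancels the Jacobians in
(\ref{Gam}).

For $\Phi$, add a constant $m^2$ to $L$. The mixing terms in the quadratic
form of $\cD_s$ are bounded by
$\frac12\|d\vartheta\|^2+\frac12\|\delta\beta\|^2+C\|\xi\|^2$. For large
$m$ the real part of that form thus has a positive lower bound on the
complement of the harmonic forms, uniformly in $s$. Since also $\Delta_1>0$,
both $\Pi_s$ and $Y_s$ decay exponentially, and $\Phi(\infty)=0$. We arrive
at
\be
\boxed{\;\wt\Gamma-\Gamma
=\tfrac12\Phi(\Lambda^{-2})+\tfrac12\Psi(\Lambda^{-2}).\;}
\label{exact}
\ee

The mass can now be removed. The function
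$\exp(-\int_{1/\Lambda^2}^\infty e^{-t\lambda}dt/t)$ extends to an entire
function of $\lambda$ which tends exponentially to one as
${\rm Re}\,\lambda\to\infty$. So $e^{2\Gamma}$ and $e^{2\wt\Gamma}$ are, up
to factors independent of $m$, Fredholm determinants entire in $m^2$. Since
$\Phi$ is entire too, the exponential of twice (\ref{exact}) continues to
$m=0$, even if there are negative modes or further zero modes.

Only proper times up to $\Lambda^{-2}$ occur on the right of (\ref{exact}).
The soft tensor modes, which were a concern in \cite{Simmons}, therefore
cause no infrared difference between the models at one loop.

\section{One-Loop Divergences and Finite Terms of the Dual Model}

We use the standard expansion \cite{Heat} for an operator $-\nabla^2-E$
whose connection has curvature $\Omega_{\mu\nu}$. Its heat trace is
asymptotic to $(4\pi t)^{-2}\sum_kt^k\int a_k$, with $a_0=\tr1$ and, up to
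total derivatives,
\begin{align}
a_1&=\tr\big(E+\tfrac16R\big),\nonumber\\
a_2&=\tr\Big[\tfrac12\big(E+\tfrac16R\big)^2
+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}
+\tfrac1{180}\big(R_{\mu\nu\rho\sigma}^2-R_{\mu\nu}^2\big)\Big],
\label{ak}\\
a_3&=\tr\Big[\tfrac16E^3+\tfrac1{12}RE^2
-\tfrac1{12}\nabla_\mu E\,\nabla^\mu E\Big]
+\text{terms at most linear in }E .\nonumber
\end{align}
Here $R$ is the scalar curvature of $X$. Self-adjointness is not required,
and the expansion may be differentiated in $t$ and in parameters.

On the index $a$ we use the connection $\partial_\mu+P_\mu$, where
$P_\mu=\frac12K^{-1}\partial_\mu K$. It preserves $K$ and has curvature
$-[P_\mu,P_\nu]$. With $e^\mu$ and $\iota^\mu$ denoting exterior and interior
multiplication, $d=e^\mu(\nabla_\mu-P_\mu)$ and
$\delta=-\iota^\mu(\nabla_\mu+P_\mu)$. It follows that
$\Delta_p=-\nabla^2-E_p$ with
\be
E_p=-\nabla\!\cdot\!P-P^2
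+2e^\mu\iota^\nu\big(\nabla_\mu P_\nu-[P_\mu,P_\nu]\big)-{\cal R}_p .
\label{Ep}
\ee
The Weitzenb\"ock term ${\cal R}_p$ vanishes on scalars and is $R_{\mu\nu}$
on one-forms.

The alternating trace over forms annihilates any product of fewer than eight
of the $e^\mu,\iota^\mu$. There are at most four in ${\cal R}_p$, and at most
two in $\Omega_{\mu\nu}$ and in the rest of (\ref{Ep}). Through order $t^0$
only the ${\cal R}_p^2$ term survives, just as for $K=1$, and we recover the
result of \cite{BZ,GKVZ},
\be
\Psi=\int\cE\ln\det K+O(t),\qquad
\cE=\frac{R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2}{32\pi^2}.
\label{Psi}
\ee

To expand $\Phi$, adjoin a one-form to $(\xi,\vartheta,\beta)$. Let $V$ be
the endomorphism whose only blocks are $W$, from $\xi$ to this one-form, and
$W^\dagger$ in the opposite direction. Second order perturbation theory shows
that $t\Tr W^\dagger Y_s$ is the coefficient of $\epsilon^2$ in the heat trace
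of $(\cD_s\oplus\Delta_1)-\epsilon V$. Replacing $E$ by $E+\epsilon V$ in
(\ref{ak}) gives
\be
\Tr W^\dagger Y_s=\frac1{16\pi^2}\int\tr\Big[\frac{V^2}{2t}+\frac12V^2E
+\frac{R}{12}V^2-\frac1{12}\big(\nabla V+[\omega,V]\big)^2\Big]+O(t),
\label{Ys}
\ee
where $\nabla+\omega$ and $E$ are the connection and endomorphism of
$\cD_s\oplus\Delta_1$.

Put $c^\mu=e^\mu-\iota^\mu$, and let $\sigma$ equal $s$ on $\vartheta$ and
$s-1$ on $\beta$. Splitting the fields into $\xi$ and $(\vartheta,\beta)$, we
read off from the first order terms in (\ref{Ds}) that
\[
\omega_\mu=-\frac12
\begin{pmatrix}0&W^\dagger c_\mu\sigma\\ c_\mu W&0\end{pmatrix}.
\]
Between one-forms $c^\mu\sigma c_\mu=-s+3(1-s)$, so
$(\omega^2)_{\xi\xi}=\frac14(3-4s)w$. Consequently
\begin{align*}
E_{\xi\xi}&=E_L-sw-(\omega^2)_{\xi\xi}=E_L-\tfrac34w,\\
\tr V^2&=2\tr w,\qquad \tr V^2E=\tr wE_{\xi\xi}+\tr W^\dagger E_1W,\\
\tr\big(\nabla V+[\omega,V]\big)^2
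&=2\tr\nabla_\mu W^\dagger\nabla^\mu W-\tfrac12(3-4s)\tr w^2 .
\end{align*}
Inserting these in (\ref{Ys}) and integrating over $s$ gives
\be
\Phi=\frac1{16\pi^2}\int\Big(\frac{\tr w}{t}+\rho\Big)+O(t),
\label{Phi}
\ee
with
\be
\rho=\tr\Big[\tfrac12wE_L+\tfrac12W^\dagger E_1W+\tfrac16Rw
-\tfrac16\nabla_\mu W^\dagger\nabla^\mu W-\tfrac13w^2\Big].
\label{rho}
\ee

We also need the endomorphism and curvature of $D$ itself. Its connection has
off-diagonal blocks $-\frac12W_\mu^\dagger$ and $\frac12W_\mu$, so
\begin{align}
E&=\begin{pmatrix}
E_L-\frac34w&\frac12\nabla^\mu W_\mu^\dagger+W_\mu^\dagger P^\mu\\[3pt]
\frac12\nabla^\mu W_\mu+P^\mu W_\mu&E_0+\frac14W_\mu W^{\mu\dagger}
\end{pmatrix},\label{E}\\[4pt]
\Omega_{\mu\nu}&=\begin{pmatrix}
\Omega^L_{\mu\nu}-\frac12W^\dagger_{[\mu}W^{\vphantom\dagger}_{\nu]}
&-\nabla^{\vphantom\dagger}_{[\mu}W^\dagger_{\nu]}\\[3pt]
\nabla_{[\mu}W_{\nu]}
&-[P_\mu,P_\nu]-\frac12W^{\vphantom\dagger}_{[\mu}W^\dagger_{\nu]}
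\end{pmatrix}.\label{Om}
\end{align}
Here $\Omega^L_{\mu\nu}$ is $[\nabla_\mu,\nabla_\nu]$ acting on $\xi$, and
brackets on indices carry a factor $\frac12$.

Equations (\ref{heat}), (\ref{Psi}) and (\ref{Phi}) now determine every
divergence of the dual model. Apart from a field-independent logarithm
counting the omitted zero modes,
\be
\wt\Gamma_{\rm div}=-\frac1{32\pi^2}\int\Big[\tfrac12(N+n)\Lambda^4
+\wt a_1\Lambda^2+\wt a_2\ln\Lambda^2\Big],
\label{div}
\ee
where, with the matrices (\ref{E}) and (\ref{Om}),
\begin{align}
\wt a_1&=\tr E_L-\tfrac32\tr w-\tr P^2+\tfrac16(N+n)R,\label{a1}\\
\wt a_2&=\tr\Big[\tfrac12\big(E+\tfrac16R\big)^2
+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}\Big]
+\frac{N+n}{180}\big(R_{\mu\nu\rho\sigma}^2-R_{\mu\nu}^2\big)
+16\pi^2n\,\cE .\label{a2}
\end{align}
Likewise (\ref{exact}) gives the whole difference between the two models,
\be
\boxed{\;\wt\Gamma-\Gamma=\frac1{32\pi^2}\int\big(\Lambda^2\tr w+\rho\big)
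+\frac12\int\cE\ln\det K+O(\Lambda^{-2}).\;}
\label{main}
\ee

Equations (\ref{div})--(\ref{main}) are the central result of the paper. They
hold off shell, for arbitrary couplings and any number of tensor fields.
Setting $W=0$ in (\ref{main}) leaves the known anomaly \cite{GKVZ,BZ}. Since
$\tr w\ge0$, the quadratic divergences of the two models differ in this
scheme on every background with $W\ne0$, even on shell. The term $\rho$
remains in zeta function regularisation, where power divergences are
discarded.

For comparison with \cite{Simmons}, take flat space and $U=0$, and put
$J=-\Lambda^2/16\pi^2$. Then (\ref{a1}) amounts to the corrected couplings
\begin{align}
G^R_{ij}&=G_{ij}+J\Big[R_{ij}-\tfrac32K_{ab}F^a_{ki}F^{b\,k}{}_j
-\tfrac14\tr\big(K^{-1}\partial_iK\,K^{-1}\partial_jK\big)\Big],\nonumber\\
\cA^{aR}_i&=\cA^a_i-\frac J2\Big[\nabla^kF^a_{ki}
-3\,\nabla^kK^{ab}K_{bc}F^c_{ki}\Big],\label{ren}\\
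K_R^{ab}&=K^{ab}+\frac J2\Big[3\,\nabla_kK^{ac}K_{cd}\nabla^kK^{db}
-\nabla^k\nabla_kK^{ab}-\tfrac12F^a_{kl}F^{b\,kl}\Big].\nonumber
\end{align}
For $n=1$ these agree with \cite{Simmons}, up to an irrelevant gradient in
$\cA_i$, except in two terms which vanish for constant $K$. The last term of
$G^R_{ij}$ is absent there, and the last term of $\cA^R_i$ has $\frac32$ in
place of $3$. In the present scheme the $3$ is forced, being the cross term
of the square $-\frac32\tr w$.

The new terms in (\ref{main}) admit two independent checks. First take flat
space, $N=n=K=1$, $L=-\partial^2+m^2$ and constant $W$. At momentum $k$ each
operator in (\ref{ops}) consists of free modes and a $2\times2$ block. The
blocks have equal determinants. Their eigenvalue ratios have the form
$(1+\sqrt r)/(1-\sqrt r)$, with respectively
\[
r=\frac{\frac14(m^2+w)^2+(W\!\cdot k)^2}{[k^2+\frac12(m^2+w)]^2},\qquad
\wt r=\frac{\frac14m^4-wk^2+(W\!\cdot k)^2}{(k^2+\frac12m^2)^2}.
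\]
The difference of the sums $\sum\lambda^{-z}$ over eigenvalues thus starts at
order $z^2$, and affects the zeta determinants only through the pole of
$\int d^4k\,k^{-4-2z}$. This identifies $\rho$ with the angular average of
the $k^{-4}$ coefficient in $\artanh^2\!\sqrt r-\artanh^2\!\sqrt{\wt r}$. That
average is $-\frac12m^2w-\frac13w^2$, in agreement with (\ref{rho}).

Second, the derivation of (\ref{mix}) works equally in two dimensions, where
the ghosts are absent. There $\Phi(0)=\frac1{4\pi}\int\tr w$ is finite. For
$K=e^{2\ell(\phi)}$ and $\cA=0$ we have $\tr w=4(\partial_i\ell)^2Kv^2$. With
loop counting parameter $2\pi\alpha'$, the term $\frac12\Phi(0)$ shifts $\ell$
by $\alpha'(\partial_i\ell)^2$. Compensating for it changes the duality rule
to $\wt\ell=-\ell+\alpha'(\partial_i\ell)^2$. This is the correction which
Tseytlin obtained from the two-loop beta functions \cite{Ts}.

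\section{Extension to Non-Abelian Isometries}

Now replace $d\theta$ in (\ref{S}) by $g^{-1}dg$, with $g$ in a connected Lie
group of dimension $n$, and take $X$ simply connected. The dual model, of
Freedman--Townsend type \cite{FreedT}, follows on eliminating the auxiliary
one-form $A$ from
\be
S\big|_{g^{-1}dg\to A}
+i\int B_a\wedge\big(dA+\tfrac12[A\wedge A]\big)^a .
\label{parent}
\ee
We take a background with $iB$ real which solves the $A$ and $B$ equations,
so that $A=g^{-1}dg$ and $d_A^2=0$. We assume that the form
\be
\|y\|_M^2=\int K_{ab}\,y^a\!\cdot y^b+i\int B_a\wedge[y\wedge y]^a
\ee
on one-forms $y$ is pointwise positive. This is the region around $B=0$ in
which the dual action is non-singular.

Along the geodesic $\phi_\tau$ define $h_\tau$ by
$\dot h=\cA_i\dot\phi^ih$ and $h_0=1$. We expand linearly in the transported
fields, writing $h^{-1}A_\tau h+h^{-1}dh=A+\tau y$ and transporting $B$ in the
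coadjoint representation. The last term of (\ref{parent}) is invariant under
this gauge transformation. In the first term $K$ and $\eta$ are conjugated,
while $\cA_i\partial_\mu\phi^i$ becomes
$h^{-1}\cA_i\partial_\mu\phi^ih-h^{-1}\partial_\mu h$, whose $\tau$ derivative
is
\[
h^{-1}\big(\partial_i\cA_j-\partial_j\cA_i-[\cA_i,\cA_j]\big)h\;
\dot\phi^i\partial_\mu\phi^j .
\]
Hence $y$ mixes with $\xi$ without derivatives, and the only term with two
derivatives of $\xi$ is its kinetic term. Completing the square in $y$ puts
the second variation in the form
\be
\langle\xi,L\xi\rangle+\|y+W\xi\|_M^2-2i\langle\beta,d_Ay\rangle ,
\label{QNA}
\ee
with a new Laplace type operator $L$ and a new matrix $W$, both local in the
background.

Eliminating $y$ gives the dual model. Putting $y=d_A\vartheta$ gives the sigma
model, since the second order part of $g^{-1}dg$ drops out by the $A$
equation. The resulting operators are exactly (\ref{ops}), with $d$ replaced
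by $d_A$ and with the inner product $M$ on one-forms. Our derivation of
(\ref{mix}) used only $d^2=\delta^2=0$, so it applies unchanged, although
$\wt D$ is now non-minimal.

The map $\Ad_g$ converts $d_A$ to $d$, and $K$ to
$K^g=\Ad_{g^{-1}}^TK\Ad_{g^{-1}}$. The argument for $\Psi$ works for any path
of pointwise inner products. We first deform $1$ to $K^g$ in all degrees, and
then deform the inner product on one-forms linearly to $M$. With this path
(\ref{heat}) and (\ref{exact}) hold as before.

The first stage contributes (\ref{Psi}) with $K^g$ in place of $K$. The second
stage, and $\Phi$, come from heat kernels of differential operators with
positive principal symbols whose coefficients are local in $\phi,A,B,\eta$ and
the metric. They therefore have expansions in integer powers of $t$ with local
covariant coefficients \cite{Greiner}. We conclude that
\be
\wt\Gamma-\Gamma=\Lambda^4I_0+\Lambda^2I_1+I_2
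+\frac12\int\cE\ln\det K-\int\cE\ln\det\Ad_g+O(\Lambda^{-2}),
\label{NA}
\ee
where the $I_k$ are local, generally covariant functionals of the dual fields.
They may depend on $B$ itself, because this cut-off need not respect the
tensor gauge symmetry of the background.

There is no logarithm in (\ref{NA}). The logarithmic divergences therefore
agree for every Lie group, apart from the Euler term in (\ref{heat}). If the
group is unimodular, meaning $\det\Ad_g=1$, all the terms displayed in
(\ref{NA}) can be removed by local counterterms.

Otherwise choose a generator $H$ with $\tr{\rm ad}\,H=1$ and take
$g=e^{\psi H}$, with $\psi$ supported in a small ball. Let $\phi$ be constant,
$B=0$ and $\eta=-A=-H\,d\psi$. Then $v=0$, so the $A$ and $B$ equations hold
for every metric. The last term displayed in (\ref{NA}) is $-\int\cE\psi$.

A local covariant counterterm, smooth in the dual fields and the source, sees
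$\psi$ only through $d\psi$. Its part linear in $\psi$ is
$\int Q^\mu\partial_\mu\psi$, with $Q^\mu$ built locally from the metric. By
isotropy $Q^\mu$ vanishes on any region of constant curvature, so this part
is zero whether the ball is flat or spherical. But $\int\cE\psi$ is zero in
the first case and a non-zero multiple of $\int\psi$ in the second. No such
counterterm can cancel it, even with a metric-independent change in the
normalisation of the zero modes.

Thus \emph{local covariant counterterms can make the two one-loop actions agree,
for general metrics and sources, if and only if the group is unimodular}. The
obstruction is the four-dimensional counterpart of the mixed anomaly found for
two-dimensional non-Abelian duality in \cite{NonUni}.

\section{Application to $SU(2)$}

We return to Abelian duality for the $SU(2)$ chiral model, dualised along one
$U(1)$ as in \cite{MMS,Simmons}. We set the pion decay constant to one. The
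target is the unit three-sphere, fibred over a two-sphere of curvature $4$. In
an orthonormal frame $K=1$ and $F_{ij}=2\epsilon_{ij}$. Let $u^i_\mu$ be the
frame components of $\partial_\mu\phi$, and put
\[
u_{\mu\nu}=u^i_\mu u^i_\nu,\qquad u^2=u^\mu{}_\mu,\qquad
q_{\mu\nu}=\epsilon_{ij}u^i_\mu u^j_\nu,\qquad
\gamma_{\mu\nu}=u_{\mu\nu}+j_\mu j_\nu .
\]
Equations (\ref{W}) and (\ref{EL}) become
\[
W_{\mu i}=2\epsilon_{ij}u^j_\mu,\qquad
w_{ij}=4(u^2\delta_{ij}-u_i\!\cdot u_j),\qquad E_L=w+j^2 .
\]
The connection contains $-j_\mu\epsilon_{ij}$, so
$\nabla_{[\mu}u^i_{\nu]}=-\epsilon_{ik}j_{[\mu}u^k_{\nu]}$. The source-free
field equations are $Z_i=Z_{\mu\nu}=0$, where
\[
Z_i=\nabla\!\cdot u_i-\epsilon_{ik}\,j\!\cdot\!u^k,\qquad
Z_{\mu\nu}=\partial_\mu j_\nu-\partial_\nu j_\mu-2q_{\mu\nu}.
\]

In flat space (\ref{a1}) gives $\wt a_1=2(j^2-u^2)$. Both kinetic terms are
multiplied by $1-2J$, which confirms the $SU(2)$ result of \cite{Simmons}.

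For the logarithms, label the fibre direction by $0$. The entries of
(\ref{E}) and (\ref{Om}) are
\begin{gather*}
E_{ij}=(u^2+j^2)\delta_{ij}-u_i\!\cdot u_j,\qquad
E_{0i}=\epsilon_{ik}Z_k-j\!\cdot\!u_i,\qquad E_{00}=u^2,\\
(\Omega_{\mu\nu})_{12}=q_{\mu\nu}-Z_{\mu\nu},\qquad
(\Omega_{\mu\nu})_{0i}=j_\mu u^i_\nu-j_\nu u^i_\mu .
\end{gather*}
The off-shell logarithmic divergence in flat space is then given by
\be
\wt a_2=\tfrac13(\gamma^\mu{}_\mu)^2+\tfrac23\gamma_{\mu\nu}\gamma^{\mu\nu}
+Z_iZ_i-2\epsilon_{ik}(j\!\cdot\!u_i)Z_k
+\tfrac13q_{\mu\nu}Z^{\mu\nu}-\tfrac16Z_{\mu\nu}Z^{\mu\nu}.
\ee
On shell we recover the Gasser--Leutwyler coefficients $\frac13$ and
$\frac23$ \cite{GL}. The formula includes the term $(j^2)^2$ with four tensor
legs, whose amplitude was not computed in \cite{MMS}.

Finally we evaluate $\rho$ on shell, on a general $X$. We have $\tr w=4u^2$,
$\tr w^2=16u_{\mu\nu}u^{\mu\nu}$ and
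$q_{\mu\nu}q^{\mu\nu}=(u^2)^2-u_{\mu\nu}u^{\mu\nu}$. Integration by parts,
using $(\Omega^L_{\mu\nu})_{12}=2q_{\mu\nu}$, gives
\[
\int\tr\nabla_\mu W^\dagger\nabla^\mu W
=4\int\big(j^2u^2+2q_{\mu\nu}q^{\mu\nu}-R^{\mu\nu}u_{\mu\nu}\big).
\]
Up to $O(\Lambda^{-2})$, equation (\ref{main}) then reduces to
\be
\wt\Gamma-\Gamma=\frac1{8\pi^2}\int\Big[\Lambda^2u^2+u_{\mu\nu}u^{\mu\nu}
+\tfrac13u^2(j^2-u^2)
-\tfrac13\big(R^{\mu\nu}u_{\mu\nu}-\tfrac12Ru^2\big)\Big].
\label{su2}
\ee
On shell $\Gamma$ is invariant under $SU(2)\times SU(2)$, whereas the density
in (\ref{su2}) has only the $SU(2)\times U(1)$ symmetry of the fibration. The
proper-time cut-off thus breaks the hidden chiral symmetry of the dual model.
Subtracting (\ref{su2}) restores both this symmetry and the duality.

\section{Conclusions}

We have found the exact difference between the one-loop effective actions of
a sigma model and its tensor dual, allowing for the mixing between scalar and
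tensor fluctuations. For commuting isometries this completes the calculation
of divergences begun in \cite{Simmons} and gives the finite counterterm needed
to match the models. It also supplies a regulated form of the equivalence
argued formally in \cite{FT,BK}. On curved spacetime that equivalence extends
to all unimodular groups and to no others.

The coefficients of the power divergences and of $\rho$ belong to the scheme
(\ref{Gam}), while the obstruction in (\ref{NA}) survives any change of local
covariant counterterms. In the non-Abelian case we have shown that the $I_k$
are local but have not evaluated them. All our results are at one loop. Since
$\rho$ enters two-loop diagrams as a counterterm, (\ref{main}) is the starting
point for comparing the models at that order.

\end{document}
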